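# Cops and Robber on geodesic surfaces: a short proof by cutting along a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohar proved that three cops can get arbitrarily close to a robber on every compact geodesic surface of genus at most 1 or crosscap number at most 2. He also proved that $2g+1$ cops suffice in genus $g\ge1$, and that $g^{1/2-o(1)}$ may be needed. We give a short proof. Cutting the surface along a shortest-path tree reduces the chase to a game on a polygon with chords. The upper bounds need no geodesic triangulation and no analysis of the boundary, and they hold for every compact geodesic space that embeds in the surface.

## 1. Introduction

Let $X$ be a compact geodesic metric space. Throughout, a *geodesic* is a shortest path.

In Mohar's game [M], the robber chooses all starting positions and step lengths $\tau(n)>0$ with $\sum\tau(n)=\infty$. In step $n$ he moves a distance at most $\tau(n)$, and then each cop does the same. The cops win if the infimum, over all steps, of the distance from the robber to the nearest cop is $0$. The *cop number* $c(X)$ is the least number of cops that can force a win. Like the strategies constructed in [M], ours may use the history of the play.

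**Theorem.** *Let $X$ be a compact geodesic space homeomorphic to a subset of a closed surface $\Sigma$.*

*(a) If $\Sigma$ is orientable of genus $g$, then $c(X)\le\max\{3,\,2g+1\}$.*

*(b) If $\Sigma$ is nonorientable of crosscap number $g$, then $c(X)\le\max\{3,\,2g-1\}$.*

*(c) Conversely, every compact connected surface of genus or crosscap number $g$, with any number of boundary components, has a geodesic metric with cop number at least $\max\{3,\,g^{1/2-o(1)}\}$.*

A surface with boundary embeds in the closed surface of the same genus and orientability. The theorem therefore contains the main theorem of [M], as quoted in our abstract. The abstract of [M] writes the lower bound as $\Omega(\sqrt g)$, but the bound stated and proved in its body is $g^{1/2-o(1)}$. The separate result of [M] on metric graphs is neither used nor treated here.

### Previous work

For finite graphs, three cops suffice in the plane (Aigner and Fromme [AF]) and on the torus (Lehner [L]). In genus $g$, Quilliot [Q] proved the bound $2g+3$. This has since been improved, for example to $\frac43g+\frac{10}3$ in [BELP]. These results do not pass directly to geodesic spaces by approximation, because the error grows with the capture time; compare [Y]. Two cops suffice on closed hyperbolic surfaces [IMW].

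For arbitrary geodesic surfaces, the only proof of the upper bounds that I know is Mohar's; I refer to its arXiv version. It first makes the boundary piecewise geodesic and constructs a 1-Lipschitz retraction onto the modified surface. It then applies the Creutz–Romney theorem on decompositions into convex triangles [CR]. Finally, it repeatedly adjusts and shrinks a region bounded by up to eight curves, which may meet the edges of the triangles infinitely often.

### What is new

We replace all of this by one reduction (Section 3). The cops guard only paths issuing from one root, and time their motion by the robber's true distance from that root. His *shadow* in an auxiliary finite graph may therefore move arbitrarily fast, and no error accumulates. What remains of the planar case is the five-line proof of Lemma 3, and the torus uses the same polygon.

The argument also gives more than is stated in [M]. The space $X$ need not be a surface, and (b) has $2g-1$ in place of $2g+1$.

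Several ideas are borrowed:

- Guarding a shortest path comes from [AF].
- Separating a planar graph by root paths of one tree comes from [LT] and [E].
- The covering and bisection on the torus, including Lemma 2(i), are Lehner's [L]. The induction on genus is Quilliot's [Q], and the double cover argument is from [CFJT]. These three ideas are also used in [M].
- The proof of (c) streamlines an argument of Georgakopoulos [G].

The upper bounds quote no result about pursuit games. They use only the following textbook facts.

- A finite graph embedded in a surface is tame, so one can cut along it. We also use the classification of compact surfaces. See [MT].
- A compact length space is geodesic. A finite connected cover of such a space, with lengths of paths lifted from the base, is again a compact geodesic space. See [BH, Chapter I.3].

As in [M], the lower bound starts from a known family of sparse graphs with large cop number.

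## 2. Two preliminaries

**Continuous time.** Let the robber follow an arbitrary 1-Lipschitz path $r:[0,\infty)\to X$. The cops follow 1-Lipschitz paths whose values at time $t$ depend only on $r|_{[0,t]}$. We say that $k$ cops *suffice* if, for every $\eta>0$ and from any starting positions, they can ensure that some cop is at some time within $\eta$ of the robber.

If $k$ cops suffice, then $c(X)\le k$. To see this, regard the robber's $n$th move as motion along a geodesic during a time interval of length $\tau(n)$. The cops know this motion before they move, so they can play their continuous response to it.

Suppose the response brings a cop within $\eta$ during this interval. Then he began the step within $\tau(n)+\eta$ of the robber's destination, so by heading straight there he ends the step within $\eta$. Since $\sum\tau(n)=\infty$, this eventually happens. The cops then start again with $\eta/2$, and so on.

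We shall prove that the numbers of cops in (a) and (b) suffice in this sense.

**Lemma 1.** *Any $n$ pairs of points in a geodesic space can be joined by geodesics whose union is a finite loopless graph with $O(n^2)$ edges, having the given points among its vertices.*

*Proof.* Suppose $\gamma_1,\dots,\gamma_{i-1}$ have been chosen, and take any geodesic $\gamma$ for the $i$th pair. Walk along $\gamma$ until it first meets some $\gamma_j$. Replace the stretch from there to the last point of $\gamma$ on $\gamma_j$ by the subarc of $\gamma_j$ with the same ends. This preserves length, and the rest of $\gamma$ never returns to $\gamma_j$. Continue along $\gamma$, treating the other earlier geodesics in the same way.

The resulting geodesic $\gamma_i$ consists of pieces of earlier geodesics and at most $i$ arcs whose interiors avoid them. Each such arc adds one edge and subdivides at most two. At the end, declare the given points to be vertices. ∎

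## 3. From the surface to a polygon

Assume that $X$ is not a point, put $D=\operatorname{diam}X$, and fix $\varepsilon>0$. In Sections 3 and 4, the cops *win* when one of them is within $9\varepsilon$ of the robber.

Let $\pi:Y\to X$ be a finite connected cover, with $Y$ embedded in a closed orientable surface $S$. Except on the torus, we take $Y=X$ and $S=\Sigma$. Lift the robber's path to $Y$ and keep calling it $r$. Write $d$ for the metric of $Y$, and set
$$o=r(0),\qquad \rho(t)=d(o,r(t)).$$

### The graph

Choose a finite set $N\subset Y$, with $o\in N$ and $|N|\ge3$, such that every point of $Y$ is within $\varepsilon$ of $N$. Apply Lemma 1 to the pairs $\{o,p\}$ with $p\in N$ and to all pairs in $N$ at distance at most $3\varepsilon$. Call the geodesics of the second kind *short*. We obtain a connected graph $G\subset Y$ with $O(|N|^4)$ edges.

Its length metric $d_G$ satisfies
$$d(o,x)\le d_G(o,x)\le d(o,x)+3\varepsilon\qquad\text{for all }x\in G.\tag{1}$$
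This is clear on the geodesics from $o$. A point $x$ of a short geodesic is within $3\varepsilon/2$ of an end $p$, so $d_G(o,x)\le d(o,p)+3\varepsilon/2\le d(o,x)+3\varepsilon$.

### Guarding

A *ray* is a shortest path of $G$ that starts at $o$; it may end inside an edge. We parametrize a ray $P$ by arc length and keep it constant after its end. A cop *guards* $P$ by staying at $\pi(P(\rho(t)))$, which is a 1-Lipschitz motion.

**Lemma 2.** *(i) From any position at time $t_0$, a cop can begin guarding a given ray within finite time. Until he does, $\rho\le\rho(t_0)+D$.*

*(ii) If the robber is within $3\varepsilon$ of a guarded ray, the cops have won.*

*Proof.* (i) Put $s=\rho(t_0)+D$. The cop walks in $X$ so as to be at $\pi(P(s))$ at time $t_0+D$. Up to that time $\rho\le s$. He then decreases the parameter $s$ at unit speed until $s=\rho$. This must happen, because $\rho$ is continuous and nonnegative.

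(ii) Suppose $d(r,P(s))\le3\varepsilon$, where $s=d_G(o,P(s))$. By (1), $|s-\rho|\le6\varepsilon$. Hence $d(r,P(\rho))\le9\varepsilon$, and $\pi$ does not increase distances. ∎

### The shadow

The robber's *shadow* rests at a point $p\in N$, initially $o$. Whenever $d(r,p)$ reaches $2\varepsilon$, choose $q\in N$ with $d(r,q)\le\varepsilon$. The shadow then runs instantaneously along the short geodesic from $p$ to $q$. Successive runs are at least $\varepsilon$ apart in time. Every point $x$ of a run satisfies
$$2d(r,x)\le d(r,p)+d(p,q)+d(q,r)\le6\varepsilon.$$
So the shadow is always within $3\varepsilon$ of the robber, and the cops win if it touches a guarded ray.

### The polygon

Let $T$ be a shortest-path spanning tree of $G$ rooted at $o$. Cut $S$ open along $T$. The result is a surface $S'$ of the same genus with a single boundary cycle $Z$. This cycle is the walk around $T$, and it contains two copies of each edge of $T$.

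Call the vertices of $Z$ *corners*. Each corner $a$ is a copy of a vertex of $T$; let $P_a$ be the ray in $T$ leading to that vertex. A cop *blocks* $a$ by guarding $P_a$. The edges of $G$ outside $T$ become *chords*, that is, internally disjoint arcs in $S'$ joining corners.

We follow the shadow with a *token*, placed on a corner of the shadow's vertex. Suppose the shadow is about to leave a vertex $v$ along an edge $e$. The corners of $v$ and of its descendants form a connected part of $Z$. The token walks within this part to a corner of $v$ where a copy of $e$ begins. It then crosses that copy as the shadow crosses $e$.

The token thus moves along edges of $Z$ and along chords, and it uses a chord only when the shadow does. Whenever the token is at a corner $a$, the shadow lies on $P_a$. Therefore:

> **If the token is ever at a blocked corner, the cops have won.**

### Chords and cages

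Call a chord *separating* if it disconnects $S'$. Such a chord cuts $S'$ into two pieces, each bounded by the chord and one arc of $Z$. Hence it *crosses* no other chord, where two chords cross if their four ends are distinct and alternate on $Z$.

If a chord $e$ is nonseparating, then the unique cycle $C_e$ in $T\cup e$ does not separate $S$. Indeed, $S\setminus(T\cup e)$ is connected and dense in $S\setminus C_e$.

A *cage* is an arc of $Z$ between two distinct corners such that every chord at an inner corner of the arc is separating and has its other end in the arc.

**Lemma 3.** *If the token is in a cage whose ends are blocked by two cops, then three cops win.*

*Proof.* Number the corners of the cage $a,a+1,\dots,b$ and use induction on $b-a$. If $b=a+1$, the cops have already won. Otherwise let $m$ be the largest corner in $(a,b)$ joined to $a$ by an edge of $Z$ or by a chord. No chord joins $[a,m)$ to $(m,b)$, or $(a,m)$ to $b$, since it would contradict the choice of $m$ or cross $am$. So $[a,m]$ and $[m,b]$ are cages.

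The third cop blocks $m$, and meanwhile the token cannot leave $[a,b]$. It is now in a shorter cage with blocked ends, and one cop is free. ∎

**Corollary 4.** *If every chord is separating, then three cops win.*

*Proof.* The cycle $Z$ with one edge deleted is a cage containing every corner. Block its ends and apply Lemma 3. ∎

## 4. The upper bounds

### The sphere

Here $S'$ is a disc, so every chord is separating and Corollary 4 applies.

### The torus

Write $\Sigma=\mathbb R^2/\mathbb Z^2$. For a large integer $M$, let $S=\mathbb R^2/M\mathbb Z^2$, and let $Y$ be a component of the preimage of $X$ in $S$.

Fix a finite $\varepsilon$-net of $X$ that has at least three points and contains the robber's starting point. Let $N$ be its preimage in $Y$, which is an $\varepsilon$-net because paths lift. Then $|N|=O(M^2)$, so the number of corners is $|Z|=O(M^8)$. Implied constants do not depend on $M$.

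By uniform continuity of the embedding $X\to\Sigma$, there is $\delta>0$ such that each path in $X$ of length at most $\delta$ lifts to a set of Euclidean diameter less than $1$ in $\mathbb R^2$. If $e$ is a nonseparating chord, then $C_e$ is noncontractible in $S$. It therefore lifts to a path in $\mathbb R^2$ whose ends are at least $M$ apart, so its length in $Y$ exceeds $\delta M$.

Suppose the shadow runs along such a chord $e=uv$. Then $e$ has length at most $3\varepsilon$, and both $u$ and $v$ are within $3\varepsilon$ of the robber. By (1),
$$\delta M<d_G(o,u)+d_G(o,v)+3\varepsilon\le2\rho+15\varepsilon.$$
Put $J=2+\lceil\log_2|Z|\rceil=O(\log M)$, and choose $M$ so large that $2DJ+15\varepsilon\le\delta M$. By Lemma 2(i), $\rho\le DJ$ while the cops carry out their first $J$ blockings, each immediately after the last. *During this period the token uses only separating chords.*

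*Mark* the ends of all nonseparating chords. By Corollary 4, we may assume that there are at least two marked corners.

A separating chord cuts $S'$ into two pieces whose genera add up to $1$, so one piece is a disc. All chords in that disc are separating. Thus a separating chord never has marked corners strictly on both sides. In particular, it cannot join an inner corner of an arc with marked ends to a corner outside that arc.

The cops now bisect. Two of them block two marked corners, which confines the token to one of the two arcs between them. While this arc has marked inner corners, the free cop blocks a median one. The cops keep the subarc containing the token and release the cop who is no longer at one of its ends.

Each round at least halves the number of marked inner corners. After at most $J$ blockings in total there are none, so the arc is a cage. Lemma 3 finishes the game, whatever the later values of $\rho$.

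### Higher genus

We need one elementary metric fact.

**Lemma 5.** *Let $K\subset X$ be nonempty, compact and connected, and let $W=\{x:d(x,K)\le\varepsilon\}$. With its own length metric $d_W$, the set $W$ is a compact geodesic space, and its topology is the subspace topology.*

*Proof.* Every point of $W$ is joined to $K$ by a geodesic in $W$. Any two points of $K$ are joined by a chain in $K$ with steps at most $\varepsilon$, and geodesics between consecutive points lie in $W$. So $d_W$ is finite.

For $0<\eta<\varepsilon$, take a finite $\eta$-net of $\{x:d(x,K)\le\varepsilon-\eta\}$. From any point of $W$ one can walk at most $\eta$ towards $K$, and then at most $\eta$ to the net, without leaving $W$. So $d_W$ is totally bounded.

It is also complete. A Cauchy sequence has a subsequence lying in order on a path of finite length in $W$. Since $W$ is compact for $d$, this path has an endpoint in $W$, and the subsequence converges to it for $d_W$.

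Thus $(W,d_W)$ is a compact length space. The continuous bijection $(W,d_W)\to(W,d)$ is then a homeomorphism. ∎

Let $g\ge2$, assume that $2g-1$ cops suffice in genus $g-1$, and apply Section 3 with $Y=X$. By Corollary 4, we may assume that there is a nonseparating chord $e=uv$.

The difference $|d_G(o,u)-d_G(o,v)|$ is at most the length of $e$. So $e$ has a point at which the routes from $o$ through $u$ and through $v$ are equally long. Both routes are rays, and together they cover $C_e$. Two cops guard them for the rest of the game.

By Lemma 2(ii), the robber now either loses or stays in one component $K$ of $\{x:d(x,C_e)\ge3\varepsilon\}$. The corresponding space $W$ of Lemma 5 lies in $\Sigma\setminus C_e$, which embeds in the closed orientable surface of genus $g-1$. The robber's path is 1-Lipschitz for $d_W$, and $d\le d_W$. So the other $2g-1$ cops walk into $W$ and win there by induction. Since $\varepsilon$ was arbitrary, this proves (a).

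### Nonorientable surfaces

The orientable double cover of $\Sigma$ has genus $g-1$. A component of the preimage of $X$ is a compact geodesic space covering $X$. By the above, $\max\{3,2g-1\}$ cops suffice on it. Lift the starting positions and the robber's path, and project the cops' response. This proves (b). ∎

## 5. The lower bound

For a finite connected simple graph $H$, let $c(H)$ denote its usual cop number.

**Proposition 6.** *Suppose that $H$ has at least two edges and embeds in the interior of a compact connected surface $F$. Then $F$ has a geodesic metric with $c(F)\ge c(H)$.*

*Proof.* Give the edges of $H$ length $1$. Let $d_H$ be the resulting length metric, and let $L$ be its diameter plus $1$.

A regular neighbourhood $U$ of $H$ is obtained by attaching a cylinder $B\times[0,L]$ to $H$ along each boundary walk, where $B$ is a circle as long as that walk. Give each cylinder the $\ell_1$ product metric. Triangulate the rest of $F$ so that the unit segments of the circles $B\times\{L\}$ are edges, and make all triangles equilateral with side $1$. Let $d$ be the resulting length metric on $F$.

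On $U$, let $h$ be the height and $\varphi$ the projection to $H$. Outside $U$, put $h=L$ and define $\varphi$ arbitrarily. If $d(x,y)\le1$ and $h(y)<L-1$, then a geodesic from $x$ to $y$ stays in $U$, so
$$d_H(\varphi(x),\varphi(y))+|h(x)-h(y)|\le d(x,y).\tag{2}$$

Suppose there are fewer than $c(H)$ cops. The robber chooses $\tau\equiv1$ and starts all cops at a vertex of $H$. For each cop, at position $x$, he maintains a *stand-in* at a vertex $s$ of $H$ such that
$$d_H(s,\varphi(x))\le h(x)+\tfrac12.\tag{3}$$
Initially $s=x$. When the cop moves from $x$ to $y$, one legal move in $H$ restores (3):

- If $h(y)\ge L-1$, no move is needed.
- Otherwise (2) and (3) give $d_H(s,\varphi(y))\le h(y)+\frac32$. If this distance is at least $1$, move $s$ one edge along a shortest path to $\varphi(y)$. If it is less than $1$, then $\varphi(y)$ lies on an edge at $s$; put $s$ at an end of that edge nearest to $\varphi(y)$.

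The robber follows a winning strategy on $H$ against the stand-ins, who pass their first turn. After every step his vertex $r$ therefore differs from each stand-in $s$. If the corresponding cop has $d(x,r)\le1$, then (3) and (2) give
$$1\le d_H(s,r)\le\tfrac12+h(x)+d_H(\varphi(x),r)\le\tfrac12+d(x,r).$$
So every cop stays at distance at least $\frac12$. ∎

The dodecahedron is planar and has cop number $3$ [AF]. This gives the bound $3$ in (c).

Bollobás, Kun and Leader [BKL] proved that if $np\to\infty$, then with probability tending to $1$ the random graph $G(n,p)$ has cop number at least
$$(np)^{-2}\,n^{\frac12\left(1-9/\log\log(np)\right)}.$$
Take $p=3\log n/n$. For all large $n$, this gives a connected graph with $m\le2n\log n$ edges and cop number at least $n^{1/2-o(1)}$.

Using one handle per edge, this graph embeds in the interior of every compact connected surface of genus or crosscap number at least $2m+1$. For $n=\lfloor g/(5\log g)\rfloor$ and large $g$, we have $2m+1\le g$. Proposition 6 now gives (c). ∎
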